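\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Real Lagrangians and the squaring map]{Real Lagrangians and the Squaring Map:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Arg\"uz--Prince on real Lagrangians in torus fibred Calabi--Yau threefolds: the connecting homomorphism of the Casta\~no-Bernard--Matessi sequence is the squaring map of the mirror. To do this we polarise one quadratic form over $\ZZ_2$. This gives an equality of cochains on any open cover, with no condition on the homology of the base, and it also yields Matessi's formula for twisted real structures.
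\end{abstract}

\maketitle
\tableofcontents

%----------------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------------

According to the Strominger--Yau--Zaslow conjecture \cite{SYZ}, mirror Calabi--Yau threefolds should be the total spaces of dual torus fibrations. Gross \cite{GrossTopology} realised this picture topologically. From a three-dimensional integral affine manifold $B$ with simple singularities he built dual fibrations $f\colon X\to B$ and $\breve f\colon\breve X\to B$, and Casta\~no-Bernard--Matessi \cite{CBMLag} later gave Lagrangian versions. Negation in the smooth fibres of $f$ extends to an involution of $X$ \cite{CBM,CBMS}. Its fixed locus is the real Lagrangian $L_\RR$, and we write $\pi\colon L_\RR\to B$ for the projection.

To study the mod $2$ cohomology of $L_\RR$, Casta\~no-Bernard--Matessi \cite{CBM} introduced an exact sequence of sheaves
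\begin{equation}
\label{eq:ses}
0\lra R^1f_\star\ZZ_2\oplus\ZZ_2^2\lra\pi_\star\ZZ_2\stackrel{\rho}{\lra}R^2f_\star\ZZ_2\lra0.
\end{equation}
When $B$ is a $\ZZ_2$-homology sphere, its connecting homomorphism in degree one is a map
\[
\beta\colon H^1(B,R^2f_\star\ZZ_2)\lra H^2(B,R^1f_\star\ZZ_2).
\]
Arg\"uz--Prince determined this map \cite[Theorems~1.1 and~4.7]{AP}.

\begin{theorem}[Arg\"uz--Prince]
\label{thm:intro}
The mirror identifications $R^{3-p}f_\star\ZZ_2\cong R^p\breve f_\star\ZZ_2$ carry $\beta$ to
\[
\Sq\colon H^1(B,R^1\breve f_\star\ZZ_2)\lra H^2(B,R^2\breve f_\star\ZZ_2),\qquad D\longmapsto D^2.
\]
\end{theorem}

In this article we derive this result, as Theorem~\ref{thm:main}, from one identity. The real points of a smooth fibre form a vector space $V\cong\ZZ_2^3$. For $v,x\in V$ put $q_v(x)=1$ if $v$ and $x$ are linearly independent, and $q_v(x)=0$ if not. The function $q_v$ lifts $v$ along $\rho$, and
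\begin{equation}
\label{eq:intro}
q_u+q_v+q_{u+v}=\det(u,v,-).
\end{equation}
If $u=D_{ij}$ and $v=D_{jk}$ are values of a \v Cech cocycle, the left side is by definition a cocycle for $\beta(D)$, and the right side is by definition a cocycle for $D^2$.

The idea of lifting a \v Cech cocycle comes from \cite[\S4]{AP}. The lift used there is the indicator function of $v$. It agrees with $q_v$ modulo the summand $\ZZ_2^2$, and the reduction of \eqref{eq:intro} modulo this summand is implicit in the computations of that paper. Proving \eqref{eq:intro} directly removes the following parts of the original argument.
\begin{enumerate}
\item \emph{The two case analyses.} In \cite[Lemma~4.5]{AP} the map $\beta$ is described through annihilators of planes, and in \cite[Theorem~4.7]{AP} the square is evaluated separately and matched with it. Both steps branch on the span of $u$ and $v$. We fix $x$ instead. Then $v\mapsto q_v(x)$ is a quadratic form, and \eqref{eq:intro} is its polarisation.
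\item \emph{The auxiliary sequence.} As \eqref{eq:intro} has no error term in $\ZZ_2^2$, there is no need to split off this summand and pass to a quotient sheaf, as in \cite[Lemma~4.4]{AP}.
\item \emph{The special cover.} The original proof takes a Leray cover with contractible intersections, whose triple intersections miss the discriminant, and compares reference tori by parallel transport. Since \eqref{eq:intro} is an identity between maps of sheaves on all of $B$, any cover will do.
\end{enumerate}
The proof also applies when $B$ is not a homology sphere. In Corollary~\ref{cor:betti} we deduce the following formula, obtained in \cite[Corollary~4.9]{AP} under the further assumption $H^1(\breve X,\ZZ_2)=0$.

\begin{corollary}
\label{cor:intro}
If $B$ is a $\ZZ_2$-homology sphere, then
\[
h^1(L_\RR,\ZZ_2)=h^1(B,R^1f_\star\ZZ_2)+\dim\ker(\Sq).
\]
\end{corollary}

Sections~\ref{sec:affine} and~\ref{sec:real} define the objects in Theorem~\ref{thm:intro}, and the proof is in \S\ref{sec:proof}. We use the basic properties of the fibrations and the standard formulas of \v Cech cohomology, but no result of \cite{AP}.

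\subsection*{Related works}
The only other proof we know of is Matessi's \cite{Matessi}, who extended the theorem to real structures twisted by a section. It is again a \v Cech computation, set up by means of three short exact sequences. In Appendix~\ref{sec:twisted} we obtain his formula by applying \eqref{eq:intro} twice.

For patchworked hypersurfaces, the spectral sequence of Renaudineau--Shaw \cite{RS} takes the place of \eqref{eq:ses}. Chenal \cite{Chenal} has studied its first differentials, and Matessi--Renaudineau \cite{MR} have announced an analogue of Theorem~\ref{thm:intro} for it in all dimensions. We do not treat that setting.

The principle that an extension with a bilinear factor set has a cup square as its connecting map is well known; see Poonen--Rains \cite[\S2]{PR}. We check the instance we need directly. The quadratic form behind \eqref{eq:intro} is the classical form of Arf invariant one on $\ZZ_2^2$.

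%----------------------------------------------------------------------
\section{From affine manifolds to mirror fibrations}
\label{sec:affine}
%----------------------------------------------------------------------

Fix a three-dimensional integral affine manifold $B$ with simple singularities. Its discriminant $\Delta$ is a trivalent graph, and $j\colon B_0=B\setminus\Delta\hookrightarrow B$ denotes the inclusion. Let $\Lambda\subset TB_0$ and $\breve\Lambda\subset T^\star B_0$ be the dual lattices of integral vectors and covectors. The fibrations $f$ and $\breve f$ compactify the torus bundles
\[
f_0\colon T^\star B_0/\breve\Lambda\lra B_0,\qquad\breve f_0\colon TB_0/\Lambda\lra B_0.
\]
Both are \emph{$\ZZ_2$-simple} \cite{GrossTopology}: for every $p$, restriction gives an isomorphism $R^pf_\star\ZZ_2\cong j_\star R^p{f_0}_\star\ZZ_2$, and likewise for $\breve f$.

Put $\shG=\breve\Lambda\otimes\ZZ_2$, and let $V\cong\ZZ_2^3$ be its stalk at a point $b\in B_0$. The tori $f^{-1}(b)$ and $\breve f^{-1}(b)$ have mod $2$ cohomology rings $\ext^\bullet V^\vee$ and $\ext^\bullet V$ respectively. Therefore
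\begin{equation}
\label{eq:simple}
R^pf_\star\ZZ_2=j_\star\ext^p\shG^\vee,\qquad R^p\breve f_\star\ZZ_2=j_\star\ext^p\shG.
\end{equation}
Restriction respects cup products, so the product on these sheaves is the wedge product. The map $\Sq$ is the cup square for this product.

There is exactly one non-zero alternating trilinear form on $V$. We call it $\det$, since it is the determinant in every basis. The \emph{mirror identifications} \cite[\S2]{GrossSLagI} are given by Poincar\'e duality on the smooth fibres, that is, by contraction with $\det$:
\begin{equation}
\label{eq:mirror}
\begin{aligned}
R^1\breve f_\star\ZZ_2&\cong R^2f_\star\ZZ_2,&\qquad v&\longmapsto\det(v,-,-),\\
R^2\breve f_\star\ZZ_2&\cong R^1f_\star\ZZ_2,&\qquad u\wedge v&\longmapsto\det(u,v,-).
\end{aligned}
\end{equation}
From now on we treat them as equalities. In particular $R^2f_\star\ZZ_2=j_\star\shG$.

%----------------------------------------------------------------------
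\section{The real Lagrangian as a branched cover}
\label{sec:real}
%----------------------------------------------------------------------

This section recalls the construction of \eqref{eq:ses} from \cite[\S3]{CBM}. The points of a smooth fibre fixed by negation are its $2$-torsion points, so
\[
\pi^{-1}(b)=\tfrac12\breve\Lambda_b/\breve\Lambda_b=V.
\]
Hence $\pi_\star\ZZ_2$ restricts on $B_0$ to the local system $\shG'$ whose stalk is the space $\ZZ_2^V$ of all functions $V\to\ZZ_2$. Now $L_\RR$ is a $3$-manifold, and $\pi$ is a finite covering branched over $\Delta$ \cite{CBM}. The one-dimensional set $\pi^{-1}(\Delta)$ is nowhere dense and separates no connected open subset of $L_\RR$. Locally constant functions therefore extend uniquely across it, which says that
\begin{equation}
\label{eq:push}
\pi_\star\ZZ_2=j_\star\shG'.
\end{equation}

\begin{remark}
\label{rem:fibrewise}
A section over an open set $U\subset B$ of any sheaf in \eqref{eq:simple} or \eqref{eq:push} is just a section over $U\cap B_0$ of a local system built from $\shG$. So a construction on $V$ which uses no basis, whether linear or not, acts on sections over every $U$ and commutes with restriction. An identity between such constructions holds for sections as soon as it holds in $V$.
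\end{remark}

Write $1_S$ for the indicator function of $S\subset V$. On a smooth fibre, the sequence \eqref{eq:ses} is defined to be
\begin{equation}
\label{eq:fibre}
0\lra V^\vee\oplus\langle1_{\{0\}},1_V\rangle\lra\ZZ_2^V\stackrel{\rho}{\lra}V\lra0.
\end{equation}
The first map is the inclusion, and $\rho$ is the linear map with $\rho(1_{\{v\}})=v$ for all $v$. Thus $\rho(\varphi)=\sum_{x\in V}\varphi(x)\,x$. For completeness we verify exactness.

\begin{proposition}[\cite{CBM}]
\label{pro:ses}
The sequence \eqref{eq:ses} defined by \eqref{eq:fibre} is exact.
\end{proposition}

\begin{proof}
Take coordinates $x_1,x_2,x_3$ on $V$. A monomial of degree at most two omits a variable, so its values sum to zero. Hence $\rho$ kills the four-dimensional space of affine functions. It also kills $1_{\{0\}}$, which is not affine because its values sum to one. As $\rho$ is onto, its kernel has dimension $8-3=5$, so \eqref{eq:fibre} is exact. Finally, $j_\star$ is left exact, and by Remark~\ref{rem:fibrewise} the rule $v\mapsto1_{\{v\}}$ is a right inverse to $\rho$ on sections over every open subset of $B$.
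\end{proof}

%----------------------------------------------------------------------
\section{Proof of the Main Theorem}
\label{sec:proof}
%----------------------------------------------------------------------

For $v\in V$ define $q_v\in\ZZ_2^V$ by
\[
q_v(x)=\begin{cases}1&\text{if }v\wedge x\neq0,\\0&\text{if }v\wedge x=0.\end{cases}
\]

\begin{lemma}
\label{lem:key}
For all $u,v,x\in V$ we have $\rho(q_v)=v$ and
\begin{equation}
\label{eq:key}
q_u(x)+q_v(x)+q_{u+v}(x)=\det(u,v,x).
\end{equation}
\end{lemma}

\begin{proof}
The function $q_v$ differs from $1_{\{0\}}+1_{\{v\}}$ by a constant, so $\rho(q_v)=v$. For \eqref{eq:key}, choose a basis in which $x=(0,0,t)$ with $t\in\ZZ_2$. Then $q_w(x)=t(w_1+w_2+w_1w_2)$ for every $w\in V$. In the sum over $w=u,v,u+v$ the linear terms cancel, leaving
\[
t\big(u_1u_2+v_1v_2+(u_1+v_1)(u_2+v_2)\big)=t(u_1v_2+u_2v_1)=\det(u,v,x).\qedhere
\]
\end{proof}

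We use three standard facts about sheaf cohomology on a paracompact space \cite[Chapter~II, \S\S5--6]{Godement}. Every class is represented by a \v Cech cocycle on some open cover. If a cocycle lifts to a cochain with values in the middle term of a short exact sequence, then the coboundary of the lift represents its image under the connecting homomorphism. The cup product of the classes of $1$-cocycles $(a_{ij})$ and $(b_{ij})$ is represented by $(a_{ij}b_{jk})$.

\begin{theorem}
\label{thm:main}
For any $B$ as in \S\ref{sec:affine}, the connecting homomorphism
\[
H^1(B,R^2f_\star\ZZ_2)\lra H^2(B,R^1f_\star\ZZ_2)\oplus H^2(B,\ZZ_2^2)
\]
of \eqref{eq:ses} is given, under the identifications \eqref{eq:mirror}, by $D\mapsto(D^2,0)$.
\end{theorem}

\begin{proof}
Represent $D$ by a cocycle $(D_{ij})$ on any open cover, so that $D_{ik}=D_{ij}+D_{jk}$. By Lemma~\ref{lem:key} and Remark~\ref{rem:fibrewise}, the cochain $(q_{D_{ij}})$ lifts it to $\pi_\star\ZZ_2$ and has coboundary
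\[
q_{D_{ij}}+q_{D_{jk}}+q_{D_{ij}+D_{jk}}=\det(D_{ij},D_{jk},-).
\]
This lies in the summand $R^1f_\star\ZZ_2$ of linear functions. By \eqref{eq:mirror} it is the cocycle $(D_{ij}\wedge D_{jk})$, which represents $D^2$.
\end{proof}

If $B$ is a $\ZZ_2$-homology sphere, then $H^2(B,\ZZ_2^2)=0$ and the map in Theorem~\ref{thm:main} is $\beta$. This proves Theorem~\ref{thm:intro}.

\begin{remark}
In \cite{AP} the square is represented by the cyclic sum
\[
D_{ij}\wedge D_{jk}+D_{jk}\wedge D_{ik}+D_{ik}\wedge D_{ij}.
\]
By the cocycle condition each of the three terms equals $D_{ij}\wedge D_{jk}$, so this is the same cochain as ours.
\end{remark}

\begin{remark}
Lemma~\ref{lem:key} describes the whole sheaf $\pi_\star\ZZ_2$ in terms of the mirror. Let $\mathcal U$ be the sheaf of expressions $1+a+b$, with $a\in R^1\breve f_\star\ZZ_2$ and $b\in R^2\breve f_\star\ZZ_2$, under multiplication modulo terms of degree three. Then \eqref{eq:key} says that $1+a+b\mapsto q_a+b$ is a homomorphism $\mathcal U\to\pi_\star\ZZ_2$. By the exactness of \eqref{eq:ses}, it induces an isomorphism $\mathcal U\times\ZZ_2^2\cong\pi_\star\ZZ_2$.
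\end{remark}

\begin{corollary}
\label{cor:betti}
For any $B$ as in \S\ref{sec:affine} there is an exact sequence
\[
0\lra H^1(B,R^1f_\star\ZZ_2)\oplus H^1(B,\ZZ_2^2)\lra H^1(L_\RR,\ZZ_2)\lra\ker(\Sq)\lra0.
\]
In particular, Corollary~\ref{cor:intro} holds.
\end{corollary}

\begin{proof}
Since $\pi$ is proper with finite fibres, $H^1(L_\RR,\ZZ_2)=H^1(B,\pi_\star\ZZ_2)$. Consider the long exact sequence of \eqref{eq:ses}. The connecting homomorphism in degree zero vanishes, because a global section $v$ lifts to $q_v$. The one in degree one has kernel $\ker(\Sq)$ by Theorem~\ref{thm:main}.
\end{proof}

For the evaluation of $\Sq$ on the quintic threefold and its mirror we refer to \cite[Examples~4.10 and~4.11]{AP}.

\appendix

%----------------------------------------------------------------------
\section{Real Lagrangians twisted by a section}
\label{sec:twisted}
%----------------------------------------------------------------------

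This appendix is not needed for Theorem~\ref{thm:intro}. We show that Lemma~\ref{lem:key}, together with the symmetry $q_v(x)=q_x(v)$, also gives Matessi's extension of it.

We recall the setting of \cite{Matessi}. Composing the involution of $X$ with translation by a Lagrangian section $\tau$ gives a new involution. Let $\pi_\tau$ be the projection of its fixed locus to $B$. Over $B_0$ the fibres of $\pi_\tau$ are affine spaces modelled on $V$. For a fine enough open cover $\{U_i\}$ of $B$, there are sections $\sigma_i$ of $\pi_\tau$ over $U_i\cap B_0$. The cocycle $\tau_{ij}=\sigma_j-\sigma_i$ represents the class $D_\tau\in H^1(B,R^1\breve f_\star\ZZ_2)$ mirror to $\tau$.

As in \eqref{eq:push}, the sheaf ${\pi_\tau}_\star\ZZ_2$ is a direct image from $B_0$. Let $\shA$ be its subsheaf of functions which are affine on the fibres over $B_0$. Taking linear parts gives a map $\shA\to R^1f_\star\ZZ_2$. There is also a map $R^2f_\star\ZZ_2\to{\pi_\tau}_\star\ZZ_2/\shA$, which over $U_i$ sends $v$ to the class of $1_{\{\sigma_i\}}+1_{\{\sigma_i+v\}}$. Together with the connecting homomorphism of the inclusion of $\shA$, these give the composite
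\[
\beta_\tau\colon H^1(B,R^2f_\star\ZZ_2)\to H^1(B,{\pi_\tau}_\star\ZZ_2/\shA)\to H^2(B,\shA)\to H^2(B,R^1f_\star\ZZ_2).
\]

\begin{theorem}[{\cite[Theorem~5.1]{Matessi}}]
Under the identifications \eqref{eq:mirror}, we have $\beta_\tau(D)=D^2+D_\tau D$.
\end{theorem}

\begin{proof}
After refining the cover, represent $D$ by a cocycle $(D_{ij})$. The function $x\mapsto q_v(x-\sigma_i)$ differs from $1_{\{\sigma_i\}}+1_{\{\sigma_i+v\}}$ by a constant on each fibre. We may therefore lift $D_{ij}$ to $x\mapsto q_{D_{ij}}(x-\sigma_i)$. Put $u=D_{ij}$, $v=D_{jk}$ and $y=x-\sigma_i$, so that $x-\sigma_j=y+\tau_{ij}$. By \eqref{eq:key} and the symmetry of $q$,
\[
q_v(y+\tau_{ij})=q_v(y)+q_v(\tau_{ij})+\det(\tau_{ij},v,y).
\]
Applying \eqref{eq:key} once more, the coboundary of the lift is
\[
q_u(y)+q_v(y+\tau_{ij})+q_{u+v}(y)=\det(u+\tau_{ij},v,y)+q_v(\tau_{ij}).
\]
This affine function has linear part $(D_{ij}+\tau_{ij})\wedge D_{jk}$, which represents $D^2+D_\tau D$.
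\end{proof}

\end{document}
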